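# Cosmological peculiar velocities in nonlinear general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is disputed whether relativistic peculiar velocities grow at the Newtonian rate $v\propto t^{1/3}$, or at least as fast as $v\propto t$. The competing calculations are linear, and their reference frames are not obtained by following the photons. We solve the problem for the exact Einstein equations, with the rest-frame of the Cosmic Microwave Background (CMB) defined by the free-streaming radiation itself. We consider all periodic dust data within a small distance $\epsilon$ of a flat Friedmann model, allowing for shear, vorticity, gravitational waves and a cosmological constant. We prove that the velocity of the matter relative to the CMB equals the Newtonian velocity up to an error of order $\epsilon$, and that this order is optimal. The result holds through nonlinear structure formation, up to arbitrarily large density contrasts before shell crossing, by which time the velocities are of order $\epsilon^{1/2}$. On an Einstein–de Sitter background it gives $|v|\le C\epsilon\,t^{1/3}$, and the exponent is attained.

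## 1 Introduction

The peculiar velocity of a galaxy is its velocity relative to the frame in which the CMB has no dipole. Predictions for large-scale bulk flows therefore depend on how this relative velocity evolves.

On an Einstein–de Sitter background, Newtonian theory and the covariant analysis of [1] give $v\propto t^{1/3}$. Faster rates were reported in [2], and it was argued in [3] that $v\propto t$ is the minimum linear rate in general relativity. Clarkson and Maartens [4] showed that the linear equations used in these works do not close until a reference frame is specified. For scalar perturbations, in the shear-free and irrotational frame, they recovered $v\propto t^{1/3}$. The objection of [3] is that these restrictions make the calculation effectively Newtonian.

The question can be posed without restricting the frame and without linearising: solve Einstein's equations, propagate the photons, and read off the dipole. At linear order this goes back to Sachs and Wolfe [5] (see [6] for the dipole). Beyond linear order, Räsänen [7] showed that redshifts stay close to their Friedmann values, *assuming* that the metric perturbations, their first derivatives and the velocities stay small. Green and Wald [8] mapped Newtonian cosmologies to approximate relativistic ones. Oliynyk [9] and Liu and Oliynyk [10] proved Newtonian limits for families of exact fluid solutions, without treating the CMB. To our knowledge, the CMB-frame velocity has not been derived, with a controlled error, from general initial data through the nonlinear regime.

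We give such a derivation here. It replaces the growth law of [3], which it shows to be false in the CMB frame. It also extends the conclusion of [4] from linear scalar modes in a chosen frame to exact solutions and the observed dipole.

Three ingredients are borrowed. The frame equations are those of Friedrich [11], written out for dust in [12]. Controlling fast waves through a time derivative follows Browning and Kreiss [13]. Writing the large part of the redshift as a total derivative follows [5, 7].

## 2 Relativistic vs Newtonian velocities

### 2.1 The initial setup

Set $8\pi G=c=1$. The reference model is a flat Friedmann universe with dust and $\Lambda\ge0$, normalised so that $a=1$ and $\rho=3$ at the decoupling time $t_*$. Then

$$H=a^{-3/2}h,\qquad h=(1+\Lambda a^3/3)^{1/2}=\Omega_m^{-1/2}.\tag{1}$$

Space is a cubic torus $\mathbb T$ of side $L$, with coordinates $q$. At $t_*$, take *any* smooth metric $\gamma$ and second fundamental form $k$ with

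$$\|\gamma_{ij}-\delta_{ij}\|_{H^{33}}+\|k_{ij}-H(t_*)\delta_{ij}\|_{H^{32}}\le\epsilon .\tag{2}$$

We make no attempt to economise on derivatives. For small $\epsilon$, the Einstein constraints determine the density $\rho>0$ and the 4-velocity $\tilde u$ of the dust algebraically. Nothing further is imposed.

We keep $q$ constant along the dust worldlines and let $t-t_*$ be their proper time. Indices refer to an orthonormal triad that is parallel-transported along the flow. Initially, it is the orthonormalised coordinate basis, boosted to $\tilde u$. Define

$$\rho=3a^{-3}(1+\delta),\qquad \nabla_j\tilde u_i=H\delta_{ij}+a^{-3/2}K_{ij},\qquad\theta=\operatorname{tr}K .\tag{3}$$

The CMB is collisionless test radiation. Let $T(t,q,n)$ be the blackbody temperature measured by the dust for photons travelling in the direction $n$. We assume only that $|\ln(T/T_*)|\le\epsilon$ at $t_*$, for some constant $T_*$.

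The *CMB frame* is the frame in which the energy flux of the radiation vanishes. The *peculiar velocity* $v$ is minus the velocity of this frame as measured by the dust.

### 2.2 The Newtonian approach

Put $\lambda=a^{1/2}$ and $d\tau=a^{-3/2}dt$, with $\tau(t_*)=0$. In comoving Eulerian coordinates $x$, the Newtonian density contrast $\delta_N$ and peculiar velocity $w$ obey

$$\partial_\tau\delta_N+\nabla\!\cdot[(1+\delta_N)V_N]=0,\qquad \partial_\tau w+V_N\!\cdot\!\nabla w=-hw-\lambda\nabla\Phi,\qquad\nabla^2\Phi=\frac{3\delta_N}{2a},\tag{4}$$

where $V_N=\lambda w$. We take $w$ to be the gradient of a periodic function and write $\theta_N=\nabla\cdot V_N$. The initial values of $\delta_N$ and $\theta_N$ are those of $\delta$ and $\theta$, with their means removed. The operator $\nabla^{-2}$ will act on the mean-free part of a function.

### 2.3 The relativistic result

**Theorem.** *For every $L>0$ and $M\ge1$ there are $\epsilon_0>0$ and $C$ with the following property. Let $\epsilon\le\epsilon_0$, and suppose that on $[t_*,t_1]$ the Newtonian solution exists and*

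$$\Omega_m\ge\tfrac19,\qquad\epsilon a\le M,\qquad\|\delta_N\|_{H^{30}}+\|\theta_N\|_{H^{30}}\le M\epsilon a .\tag{5}$$

*Then the exact Einstein–dust solution exists on $[t_*,t_1]\times\mathbb T$. There are diffeomorphisms $q\mapsto x(t,q)$ of $\mathbb T$ such that, at every event and in every direction,*

$$\left|\frac{aT(t,q,n)}{T_*}-1+n\cdot w(t,x)\right|\le C\epsilon,\qquad |v(t,q)-w(t,x)|\le C\epsilon .\tag{6}$$

*In particular, $|v|\le C\epsilon\,a^{1/2}$.*

**Corollary.** *Let $\Lambda=0$. There is $c_0>0$, depending only on $L$, such that all sufficiently small data (2) satisfy (5) for $\epsilon a\le c_0$. In that range,*

$$v=-\Big(\frac t{t_*}\Big)^{1/3}\nabla\nabla^{-2}\delta_+(q)+O\Big(\epsilon+\epsilon^2\frac t{t_*}\Big),\qquad\delta_+=\tfrac35\delta(t_*)-\tfrac25\theta(t_*).\tag{7}$$

Three remarks describe the scope of these statements.

- The constant $C$ does not depend on $t_1$. For $\Lambda=0$, the time $t_1$ can be of order $\epsilon^{-3/2}$.
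- Large density contrasts are allowed. Take $\Lambda=0$, $\gamma_{ij}=e^{2\zeta}\delta_{ij}$ and $k=H(t_*)\gamma$, with $\zeta(q^1)$ a fixed non-constant profile of amplitude proportional to $\epsilon$. The Newtonian flow is then the plane Zel'dovich solution, with Jacobian $1-(\frac35a+\frac25a^{-3/2}-1)\delta_N(t_*)$. It satisfies (5) up to any prescribed density contrast, with $M$ independent of $\epsilon$.
- The error $O(\epsilon)$ is optimal. In an exact Friedmann model, start with radiation that is isotropic in a frame of uniform speed $\epsilon/2$. Then $w=0$, while $|v|=\epsilon/2$ at all times.

### 2.4 Reviewing the $v\propto t$ mode

The argument of [3] rests on the linear Einstein–de Sitter equation

$$\ddot v_a+H\dot v_a-\tfrac32H^2v_a=\frac1{3aH}\Big(\ddot\Delta_a+2H\dot\Delta_a-\tfrac32H^2\Delta_a\Big),\tag{8}$$

where $\Delta_a$ is the comoving fractional density gradient in the reference frame. The gradient in the dust frame is $\tilde\Delta_a=\Delta_a-3aHv_a$. Since $aH\propto t^{-1/3}$, Eq. (8) is just the usual equation $\ddot{\tilde\Delta}_a+2H\dot{\tilde\Delta}_a-\frac32H^2\tilde\Delta_a=0$.

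It therefore holds in every reference frame and cannot determine $v_a$, in agreement with [4]. Observers who see a uniform density have $\Delta_a=0$. For them, $v_a=-\tilde\Delta_a/3aH$, which has the modes $t$ and $t^{-2/3}$ found in [3]. By (7), these observers are not at rest relative to the CMB when a growing mode is present.

## 3 The relativistic dust flow

A prime denotes the $\tau$-derivative at fixed $q$, so that $a'=ha$ with $1\le h\le3$. Write

$$m=\epsilon a\le M,\qquad\mu=\epsilon/\lambda+\epsilon m .$$

For $p>0$ we have $\int_0^\tau a^p\,d\tau\le a^p/p$ and $\int_0^\tau a^{-p}d\tau\le1/p$. Hence

$$\int m\,d\tau\le M,\qquad \int\mu\,d\tau\le C\epsilon,\qquad \mu\le C\epsilon,\qquad \epsilon\lambda=m/\lambda\le\sqrt{M\epsilon}.$$

We repeatedly use Gronwall's inequality in the form

$$y'\le(ph+g)y+f,\quad g\ge0,\quad\int g\,d\tau\le C\quad\Longrightarrow\quad y\le Ca^p\Big(y(0)+\int_0^\tau a^{-p}f\,d\tau\Big).\tag{9}$$

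### 3.1 The exact equations

The flow is geodesic, so $\tilde u=\partial_t$ has covariant form $-dt+\alpha$, where $\alpha$ is a time-independent one-form on $\mathbb T$. The orthonormal coframe is $(dt-\alpha,\,ae^i)$, with $e^i$ one-forms on $\mathbb T$. If $e_i$ are their dual vectors on $\mathbb T$, the triad is $a^{-1}e_i+A_i\partial_t$, where $A_i=\alpha(e_i)/a$. The connection forms are

$$\omega^i{}_0=\lambda^{-1}(he^i+\kappa^i),\qquad\omega^i{}_j=\lambda^{-1}\Gamma^{ij},\qquad\kappa^i=K_{ij}e^j,\qquad\Gamma^{ij}=\Gamma_{ijk}e^k .$$

Let $a^{-3}E$ and $a^{-3}B$ be the electric and magnetic Weyl tensors, and let $\Sigma$ be the symmetric trace-free part of $K$. Put

$$F=(E,B),\qquad\mathcal T=E+\tfrac12\delta\,I,\qquad W=\lambda A,\qquad U=(K,\delta,\Gamma,W,F).$$

The components of Cartan's structure equations along $\tilde u$, together with mass conservation, give

$$\begin{aligned}&e^{i\,\prime}=\kappa^i,\qquad K'=-\tfrac h2K-\mathcal T-K^2,\qquad\delta'=-(1+\delta)\theta,\\&\Gamma_{ijk}'=\tfrac h2\Gamma_{ijk}\pm\varepsilon_{ijl}B_{lk}-\Gamma_{ijl}K_{lk},\qquad W'=-\tfrac h2W-K^{\mathsf T}W .\end{aligned}\tag{10}$$

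Signs written $\pm$ depend on the orientation convention and play no role. The Bianchi propagation equations for dust [14] become

$$F'=\lambda J^ie_iF+A_iJ^i(F'-3hF)-\tfrac32(\Sigma,0)+\mathcal Q .\tag{11}$$

The $J^i$ are the constant symmetric matrices defined by $J^i\partial_i(E,B)=(\operatorname{curl}B,-\operatorname{curl}E)$, where $\operatorname{curl}B_{ij}=\varepsilon_{kl(i}\partial_kB_{j)l}$. The term $\mathcal Q$ is a sum of products $K*F$, $\Gamma*F$ and $\delta*K$, where $*$ denotes a bilinear map with constant coefficients.

We also need the constraints. Let $d$ be the exterior derivative on $\mathbb T$ and let $P_i=\frac12\varepsilon_{ijk}e^j\wedge e^k$. The torsion equations on a slice, and the time derivative of the first of them, are

$$de^i=-\lambda^{-1}\Gamma^{ij}\wedge e^j+\lambda^{-3}(he^i+\kappa^i)\wedge\alpha,\qquad d\alpha=\lambda\,\kappa^i\wedge e^i,\tag{12}$$

$$\lambda\,d\kappa^i=\pm B_{ij}P_j-\Gamma^{ij}\wedge\kappa^j+\lambda\,[\lambda^{-3}(he^i+\kappa^i)]'\wedge\alpha .\tag{13}$$

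The spatial components of the Riemann tensor are $-a^{-3}\varepsilon_{ijm}\varepsilon_{kln}E_{mn}+\frac13(\rho+\Lambda)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$. The curvature equation on a slice therefore reads

$$\tfrac12\varepsilon_{ijk}\big(\lambda\,d\Gamma^{jk}+\Gamma^{jl}\wedge\Gamma^{lk}+\kappa^j\wedge\kappa^k\big)+hP_i'=\delta\,P_i-E_{ij}P_j+(A*B)_{ij}P_j .\tag{14}$$

The divergence constraint on $B$ [14] has the form

$$\lambda e_jB_{ij}+A_j(B_{ij}'-3hB_{ij})=\text{const}\cdot\varepsilon_{ijk}K_{jk}+(U*U)_i .\tag{15}$$

Finally, (10) gives $\kappa^{i\,\prime}=-\frac h2\kappa^i-\mathcal T_{ij}e^j$, while $\varepsilon_{ijk}e^j\wedge\mathcal T_{kl}e^l=\delta\,P_i-E_{ij}P_j$. Differentiating $P_i$ twice and using (14), we obtain

$$P_i''+\tfrac32hP_i'=\tfrac12\varepsilon_{ijk}\big(\kappa^j\wedge\kappa^k-\lambda\,d\Gamma^{jk}-\Gamma^{jl}\wedge\Gamma^{lk}\big)+(A*B)_{ij}P_j .\tag{16}$$

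At $t_*$, both $U$ and $e^i-dq^i$ are $O(\epsilon)$ in $H^{30}$, and $\alpha=O(\epsilon)$ in $H^{31}$. Smooth Einstein–dust data have a unique local development [15, 12]. For small $A$, Eqs. (10)–(11) are symmetric hyperbolic. The solution thus continues for as long as $A$ stays small and $U$, the frame and its inverse stay bounded in $H^{30}$ [16]. It remains to find a priori bounds.

### 3.2 The growth of the inhomogeneities

Let $e_I$ denote a string of the derivatives $e_i$, acting on components, and let $\mathrm{vol}=e^1\wedge e^2\wedge e^3$. Define

$$|f|_j=\sum_{|I|\le j}\sup|e_If|,\qquad\|f\|_j^2=\sum_{|I|\le j}\int|e_If|^2\,\mathrm{vol}.$$

We work on a subinterval $[t_*,t_2]$ of $[t_*,t_1]$ on which

$$|K|_{20}+|\delta|_{20}+|\Gamma|_{20}\le M_1m+\epsilon^{1/4},\qquad\sup|\Gamma|^2\le\epsilon\lambda .\tag{17}$$

These bounds hold initially. We will fix $M_1$ and improve them in § 3.5. Until then, constants may depend on $L$, $M$ and $M_1$.

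Since $\tau\le\ln(M/\epsilon)$, the right-hand side of the first bound has a bounded time integral. By (10) and the commutator $(e_jf)'=e_jf'-K_{ij}e_if$, the components of $e^i$ and $e_i$ are then bounded in $|\cdot|_{20}$, and $|W|_{20}\le C\epsilon/\lambda$. In particular, frame and coordinate norms are equivalent up to order 20.

Consider the quadratic form

$$Q_0=\tfrac32|K|^2+|\mathcal T|^2+|B|^2+|\Gamma|^2+|W|^2,\qquad|\mathcal T|^2=|E|^2+\tfrac34\delta^2 .$$

The linear undifferentiated terms of (10)–(11) contribute to $\frac12Q_0'$ at most

$$-\tfrac34h|K|^2-3K\cdot\mathcal T+\tfrac h2|\Gamma|^2+\sqrt2\,|\Gamma||B|\;\le\; hQ_0-\big|\tfrac32K+\mathcal T\big|^2-\big(|B|-|\Gamma|/\sqrt2\big)^2\;\le\; hQ_0 .$$

Let $\mathcal E_j$ be the sum over $|I|\le j$ of $\int[Q_0(e_IU)-e_IF\cdot A_iJ^ie_IF]\,\mathrm{vol}$, which is equivalent to $\|U\|_j^2$. In differentiating it we meet the large factor $\lambda$ in three places.

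- The principal term $\lambda J^ie_i$ is integrated by parts, which leaves $\lambda\operatorname{div}e_i$.
- Commuting it with $e_I$ produces $\lambda[e_j,e_k]$. By (12), this commutator and the divergence above have coefficients linear in $\Gamma$, $hA$ and $K*A$, with no factor $\lambda$.
- Commuting $e_I$ with $A_iJ^iF'$ produces derivatives of $A$ times lower derivatives of $F'$. By (11), $F'$ costs one derivative and one factor $\lambda$, which is absorbed in $W=\lambda A$.

Hence every remaining term multiplying $e_IU$ is a product of at least two components of $U$, and it is at most linear in $F$. No factor carries more than $j$ derivatives, and together they carry at most $j+1$. For $j\le20$, the bounds (17) give

$$\mathcal E_j'\le\big[2h+C(m+\epsilon^{1/4})\big]\mathcal E_j .$$

So $\|U\|_{20}\le Cm$ by (9), and $|U|_{18}\le Cm$ by Sobolev's inequality. For $j\le30$, all factors but one carry at most 15 derivatives, so the same differential inequality holds. Integrating the frame equation once more bounds the frame and its inverse in $H^{30}$. In that space we conclude that

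$$U,\ K',\ \delta',\ \Gamma',\ e^i-dq^i=O(m),\qquad A=O(\epsilon/a),\qquad K_{[ij]}=O(\epsilon/\lambda),\tag{18}$$

where the last bound comes from (12). Equation (11) also gives $F'=O(\lambda m)$ in $H^{29}$ and $F''=O(\lambda^2m)$ in $H^{28}$.

### 3.3 The Eulerian coordinates

Let $\langle\cdot\rangle$ be the average of the coordinate components of a form over $q$. Every one-form has the flat Hodge decomposition $\beta=\langle\beta\rangle+d\xi+\beta^\perp$, with $\|\beta^\perp\|_{H^{j+1}}\le C\|d\beta\|_{H^j}$. Put $b=\sum_i(\|de^i\|_{L^2}+\|d\kappa^i\|_{L^2})$. Since $\langle d\xi_1\wedge d\xi_2\rangle=0$, any two of the forms $e^i,\kappa^i$ satisfy

$$\langle\beta_1\wedge\beta_2\rangle=\langle\beta_1\rangle\wedge\langle\beta_2\rangle+O(mb).$$

In particular, $Y_i=\langle P_i'\rangle=\varepsilon_{ijk}\langle e^j\rangle\wedge\langle\kappa^k\rangle+O(mb)$. While $\langle e^i\rangle$ is close to $dq^i$, this relation can be solved for $\langle\kappa\rangle$, because the matrix map $X\mapsto(\operatorname{tr}X)I-X^{\mathsf T}$ is invertible. Averaging (16) removes the term $d\Gamma$ and leaves

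$$Y'+\tfrac32hY=O\big(m|Y|+mb+\sup|\Gamma|^2+\epsilon^2\big).$$

By (9), therefore,

$$|\langle\kappa\rangle|\le Cmb+Ca^{-3/2}\Big[\epsilon+\int_0^\tau a^{3/2}\big(mb+\sup|\Gamma|^2+\epsilon^2\big)d\tau\Big].\tag{19}$$

Equations (12), (13) and (18) give $de^i,d\kappa^i=O(\epsilon\lambda)$. Together with (17) and (19), this gives $\langle\kappa\rangle=O(\epsilon\lambda)$ and $\langle e^i\rangle-dq^i=O(\epsilon\lambda)$. The latter is $O(\epsilon^{1/2})$, so by continuity $\langle e^i\rangle$ does stay close to $dq^i$.

Now let $d\xi^i$ be the exact part of $e^i$. Set $x^i=q^i+\xi^i$ and $V^i=x^{i\,\prime}$. Then, in $H^{30}$,

$$e^i=dx^i+r^i,\qquad\kappa^i=dV^i+r^{i\,\prime},\qquad r,\ r'=O(\epsilon\lambda).\tag{20}$$

As $r$ is small and the inverse frame is bounded, $q\mapsto x$ is a local diffeomorphism of $\mathbb T$. It is homotopic to the identity, and hence a diffeomorphism. Sobolev norms in $q$ and in $x$ are equivalent.

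An overbar will denote the mean over $x$. The functions $\xi^i$ are determined up to functions of time, which we fix by requiring $\langle\xi\rangle=0$ at $t_*$ and $\bar V=0$ at all times. Then $x-q$, $V$ and $V'$ are $O(m)$.

From now on, $\partial_i$ and $\partial_\tau$ refer to the coordinates $(\tau,x)$. Thus

$$f'=\partial_\tau f+V\cdot\nabla f,\qquad e_i=\partial_i-r_{ij}\partial_j,\qquad r_{ij}=r^j(e_i).$$

All norms and $O$-terms in the rest of § 3 are taken in $H^{26}$. The extra derivatives they involve are covered by (18) and (20).

### 3.4 The magnetic Weyl tensor

The bound on $r'$ in (20) is too weak to control a redshift accumulated over a Hubble time. To improve it, we show that $B$ is much smaller than (18) suggests. Rewrite (11) as

$$\Psi:=\partial_\tau F+\tfrac32(\Sigma,0)=\lambda J^i\partial_iF+G,\tag{21}$$

where

$$G=\mathcal V^j\partial_jF+A_iJ^i(F'-3hF)+\mathcal Q,\qquad\mathcal V^j=-V^j-\lambda r_{ij}J^i .$$

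The matrices $\mathcal V^j$ are symmetric, and $\mathcal V,\partial_\tau\mathcal V=O(m)$ by (20). The term containing $A$ and its time derivative are $O(\epsilon a^{-1}\lambda^2m)=O(m^2)$. Hence

$$G=O(m^2),\qquad\partial_\tau G=\mathcal V^j\partial_j\Psi+O(m\|\Psi\|+m^2).$$

Differentiating (21) and using $\lambda'=h\lambda/2$, we find

$$\partial_\tau\Psi=(\lambda J^j+\mathcal V^j)\partial_j\Psi+\tfrac h2\Psi+\tfrac32(0,\lambda\operatorname{curl}\Sigma)+O(m\|\Psi\|+m^2).\tag{22}$$

Next, expand $d\kappa^i=d(K_{ij}e^j)$ in (13) and take the symmetric part. The trace of $K$ drops out, and its antisymmetric part is bounded by (18). Treating (15) in the same way gives

$$\lambda\operatorname{curl}\Sigma=\pm B+O(\epsilon+m^2),\qquad\lambda\,\partial_jB_{ij}=O(\epsilon+m^2).\tag{23}$$

A curl has zero mean, so $B$ may be replaced by $B-\bar B$ in the first relation.

On symmetric trace-free tensors, the kernel of the symbol of curl at wavevector $p$ is spanned by $p_ip_j-\frac13|p|^2\delta_{ij}$. The symbol of the divergence does not vanish there. Curl and divergence together therefore control $B-\bar B$, and (21) and (23) give

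$$\|B-\bar B\|\le C\lambda^{-1}(\|\Psi\|+\epsilon+m^2).$$

The operator $\lambda J^j\partial_j$ is skew and commutes with spatial derivatives. The energy estimate for (22) is thus

$$\frac{d}{d\tau}\|\Psi\|\le\Big(\frac h2+Cm+\frac C\lambda\Big)\|\Psi\|+C(\epsilon+m^2).$$

By (9), $\|\Psi\|\le C(\epsilon\lambda+m^2)$. Consequently, $B-\bar B=O(\epsilon+m^2/\lambda)=O(\lambda\mu)$.

To bound the mean, wedge (13) with $dx^p$ and integrate. The left-hand side gives zero, while $P_j\wedge dx^p=(\delta_{jp}+O(\epsilon\lambda))\,d^3x$. Hence $\bar B=O(\lambda\mu+m\sup|\Gamma|)$.

The equation for $\Gamma$ in (10), with norms taken in $q$, now yields $\|\Gamma\|'\le(\frac h2+Cm)\|\Gamma\|+C\lambda\mu$. Applying (9) again, we arrive at

$$\Gamma=O(\epsilon\lambda),\qquad B=O(\lambda\mu).\tag{24}$$

With these bounds, (12) and (13) improve to $de^i=O(\epsilon)$ and $d\kappa^i=O(\mu)$. Then $b\le C\epsilon$, and (19) gives $\langle\kappa\rangle=O(\mu)$. It follows that $r'=O(\mu)$ and, on integrating, that $r=O(\epsilon)$. Since $K_{ij}=\kappa^i(e_j)$, Eq. (20) gives

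$$K_{ij}=\partial_jV_i+O(\mu),\qquad e_i=\partial_i+O(\epsilon)\,\partial .\tag{25}$$

*The relativistic velocity gradient is thus an ordinary Eulerian gradient, up to an error whose time integral is $O(\epsilon)$.*

### 3.5 Comparison with the Newtonian flow

By (18) and (25), $\nabla\times V=O(\mu)$ and $\nabla\cdot V=\theta+O(\mu)$. As $\bar V=0$, we have $\bar\theta=O(\mu)$ and $V=\nabla\nabla^{-2}\theta+O(\mu)$, the latter in $H^{27}$.

We also have $\bar\delta=O(\mu)$. To see this, wedge (14) with $e^i$ and integrate. After an integration by parts, the terms containing $\Gamma$ or $A$ are $O(\epsilon m)$ by (24). What remains is

$$\int\big[\tfrac12(\theta^2-\operatorname{tr}K^2)+2h\theta-3\delta\big]\,\mathrm{vol}=O(\epsilon m).$$

Here $\mathrm{vol}=(1+O(\epsilon))\,d^3x$, and $(\nabla\cdot V)^2-\partial_iV_j\partial_jV_i$ has zero mean. The claim follows from (25).

From (10), the density and the expansion satisfy exactly

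$$\partial_\tau\delta+V\!\cdot\!\nabla\delta=-\theta-\delta\theta,\qquad\partial_\tau\theta+V\!\cdot\!\nabla\theta=-\tfrac h2\theta-\tfrac32\delta-\operatorname{tr}K^2 .\tag{26}$$

The Newtonian variables satisfy the same equations, with $V$ and $K$ replaced by $V_N=\nabla\nabla^{-2}\theta_N$ and $\nabla V_N$. Let

$$y=(y_1,y_2)=(\delta-\bar\delta-\delta_N,\ \theta-\bar\theta-\theta_N),\qquad\|y\|^2=\|y_1\|^2+\tfrac23\|y_2\|^2 .$$

The differences $\delta-\delta_N$, $V-V_N$ and $K-\nabla V_N$ are all $O(\|y\|+\mu)$. Subtract the two systems and remove the means. In the energy estimate, the linear terms contribute

$$-2y_1y_2-\tfrac h3y_2^2\le h\big(y_1^2+\tfrac23y_2^2\big).$$

The transport term is integrated by parts. Every other term is one of the above differences times a factor that is $O(m)$, by (5) and (18). Hence

$$\frac d{d\tau}\|y\|\le(h+Cm)\|y\|+Cm\mu .\tag{27}$$

Initially $x-q=O(\epsilon)$, so $y(0)=O(\epsilon^2)$. Then (9) gives $\|y\|\le C\epsilon m\le C\mu$, and therefore

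$$\delta=\delta_N+O(\mu),\qquad V=\lambda w+O(\mu),\qquad K_{ij}=\lambda\,\partial_jw_i+O(\mu).\tag{28}$$

We can now close the argument. By (5), (24), (25) and (28),

$$|K|_{20}+|\delta|_{20}+|\Gamma|_{20}\le C_0Mm+C\epsilon\lambda,\qquad\sup|\Gamma|^2\le C\epsilon^2\lambda^2,$$

where $C_0$ is a Sobolev constant depending only on $L$. Choose $M_1=C_0M$. Since $\epsilon\lambda\le\sqrt{M\epsilon}$, both bounds in (17) are strictly improved for small $\epsilon$. By continuity and the continuation criterion, the solution exists and all the estimates hold on the whole of $[t_*,t_1]$.

## 4 Bulk flows and the CMB dipole

### 4.1 The photons

Every light ray can be traced back to $t_*$, because the slices are compact and uniformly spacelike. Let $\nu$ and $n$ be its frequency and direction in the dust frame, and let $d/d\tau$ now be the derivative along the ray. The geodesic equation gives exactly

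$$\frac{d\ln\nu}{d\tau}=-\frac{h+n\cdot Kn}{1+A\cdot n},\qquad\frac{dn_i}{d\tau}=-\frac{(Kn)_i-(n\cdot Kn)n_i+\Gamma_{ijk}n_jn_k}{1+A\cdot n},$$

$$\frac{dx}{d\tau}=V+\frac{\lambda\,n_ie_i(x)}{1+A\cdot n}=\lambda(w+n)+O(\epsilon\lambda).\tag{29}$$

Write $w=\lambda\nabla S$, where $S=a^{-1}\nabla^{-2}\theta_N$. Take $\Phi$ to have zero mean and put $\Xi=\Phi+hS$. By (5), $S$, $\Phi$ and their spatial derivatives are $O(\epsilon)$, while $w=O(\epsilon\lambda)$.

The Euler equation in (4) has right-hand side $-\lambda\nabla\Xi$. Using (28), (29) and $\epsilon^2\lambda^2\le\mu$, we find that along the ray

$$\frac{dw}{d\tau}=Kn-\lambda\nabla\Xi+O(\mu),\qquad\frac{d\Xi}{d\tau}=\partial_\tau\Xi+\lambda\,n\cdot\nabla\Xi+O(\mu).\tag{30}$$

Since $d\ln(a\nu)/d\tau=-n\cdot Kn+O(\mu)$, it follows that

$$\frac d{d\tau}\big[\ln(a\nu)+n\cdot w+\Xi\big]=w\cdot\frac{dn}{d\tau}+\partial_\tau\Xi+O(\mu).\tag{31}$$

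Two terms remain to be estimated.

*The aberration term.* By (24) and (30),

$$\frac{dn}{d\tau}=-\frac{dw}{d\tau}+\Big(n\cdot\frac{dw}{d\tau}\Big)n+O(\epsilon\lambda)=O(m).$$

Take the scalar product with $w$. The errors are $O(\epsilon^2\lambda^2)$ and $O(|w|^2m)$, both of which are $O(\mu)$. Thus

$$w\cdot\frac{dn}{d\tau}=-\frac12\frac d{d\tau}\big[|w|^2-(n\cdot w)^2\big]+O(\mu).$$

As $|w|^2\le C\epsilon m\le C\epsilon$, this term integrates to $O(\epsilon)$.

*The integrated Sachs–Wolfe term.* Equations (4) imply

$$\partial_\tau S=-\tfrac32hS-\Phi+O(\epsilon m),\qquad\partial_\tau\Phi=-h\Phi-\tfrac32S+O(\epsilon m).$$

Put $Z=\Phi+\frac32S$ and $f=\epsilon(h-1+m)$. Both $\partial_\tau S$ and $\partial_\tau\Phi$ then equal $-Z+O(f)$, so that $\partial_\tau Z=-\frac52Z+O(f)$.

From (1), $h'=\frac32(h^2-1)\ge3(h-1)$, and $\int h'\,d\tau\le2$. Hence $\int f\,d\tau\le C\epsilon$, which implies $\int\sup|Z|\,d\tau\le C\epsilon$. Since $\partial_\tau\Xi=\partial_\tau\Phi+h\partial_\tau S+h'S$, we obtain $\int\sup|\partial_\tau\Xi|\,d\tau\le C\epsilon$.

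Now integrate (31) from $t_*$, where $w=O(\epsilon)$, and recall that $\Xi=O(\epsilon)$. By Liouville's theorem $T/\nu$ is constant along the ray, so

$$\ln(aT/T_*)=-n\cdot w+O(\epsilon).$$

Because $|w|^2=O(\epsilon)$, this is the first estimate in (6).

The energy-momentum tensor of the radiation is proportional to $\int T^4(1,n)\otimes(1,n)\,d\Omega$. It therefore differs, by a relative amount $O(\epsilon)$, from that of isotropic radiation moving with velocity $-w$. The timelike eigenvalue of the latter is simple and uniformly separated from the others. The two timelike eigenvectors, which define the zero-flux frames, thus differ by $O(\epsilon)$. Hence $v=w+O(\epsilon)$, and the theorem is proved. ∎

### 4.2 The growth-rate

Let $\Lambda=0$, so that $h=1$ and $a=e^\tau=(t/t_*)^{2/3}$. Apply the energy estimate of § 3.5 to the Newtonian system itself. The weighted $H^{30}$ norm $N$ of $(\delta_N,\theta_N)$ satisfies $N'\le N+CN^2$, with $N(0)\le C\epsilon$. Therefore $N\le2C\epsilon a$ while $\epsilon a\le c_0$, which is (5).

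The nonlinear terms are then $O(m^2)$ in $H^{29}$, and the linear system has the modes $a$ and $a^{-3/2}$. Duhamel's formula gives

$$\theta_N=-a\,(\delta_+-\langle\delta_+\rangle)+O(\epsilon a^{-3/2}+m^2).$$

Substitute this into $w=\lambda^{-1}\nabla\nabla^{-2}\theta_N$ and use $x-q=O(m)$. The result is

$$w=-\lambda\nabla\nabla^{-2}\delta_+(q)+O(\epsilon+\epsilon^2\lambda^3).$$

Together with (6), this proves (7). ∎

Wherever $\nabla\nabla^{-2}\delta_+$ is of order $\epsilon$, the first term of (7) dominates throughout $1\ll a\ll1/\epsilon$. The exponent $1/3$ is therefore attained.

## 5 Conclusions and discussion

We have evolved general dust data with the exact Einstein equations and have defined the CMB frame by the photons. The shear, the vorticity, the gravitational waves and the gravitational effect of the moving matter are all included. *Relative to the CMB, the matter moves with the Newtonian velocity up to an error of order $\epsilon$, even when the density contrast is large.*

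The Newtonian prediction is thus a consequence of general relativity, and it does not rest on a restriction of the frame. A term linear in $\epsilon$ and proportional to $t$ is excluded by (7). The mode with that growth-rate in [3] describes motion relative to the surfaces of uniform density.

The result has limits. The radiation is treated as a collisionless test field, and the matter as single-stream dust. The data are periodic and smooth, and the constants, which we have not evaluated, depend on the box size and on $M$. We have not studied luminosity distances, so we draw no conclusion about the observed deceleration parameter. Within these limits, bulk flows that exceed the Newtonian prediction cannot be explained by faster relativistic growth.
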